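\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\df}{def}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}

\begin{document}

\title{A Kindler-Safra theorem for Grassmann graphs, with the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
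\maketitle

\begin{abstract}
A function on the $k$-subspaces of $\F_q^n$ has degree at most $d$ if it is a linear combination of indicators of the events $D\le L$ with $\dim D\le d$. Fix $q$ and $d$, and suppose that $\min(k,n-k)\ge 2d$ and $n$ is large. We prove that a Boolean function at squared distance $\eps$ from degree $d$ is at squared distance $O(\eps)$ from an almost idempotent integer combination of indicators of the events $A\le L\le B$, where $\dim A+\codim B\le d$. This answers questions of Filmus, Li and Minzer. The case $\eps=0$ shows that the structure theorem of Filmus and Ihringer for Boolean degree $d$ functions holds from $k=2d$ on, as they asked. The bound $2d$ is sharp.
\end{abstract}

\section{Introduction}
\subsection{Some history on low degree Boolean functions}

Let $V=\F_q^n$, and let $\Omega_k=\Omega_k(V)$ be the set of $k$-subspaces of $V$, with the uniform probability measure. This is the vertex set of the Grassmann graph. Throughout, $\nu=\min(k,n-k)$. A real function on $\Omega_k$ has \textsl{degree at most $d$} if it is a linear combination of the functions $L\mapsto 1[D\le L]$ with $\dim D\le d$. It is \textsl{Boolean} if its values lie in $\{0,1\}$. We write $\eps_d(f)$ for the minimum of $\|f-g\|^2=\E(f-g)^2$ over all $g$ of degree at most $d$.

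The Boolean functions of degree one are the Cameron-Liebler sets, which go back to \cite{CL}. There are exotic examples for $(n,k)=(4,2)$, see \cite{BD}. Ihringer \cite{Ih} proved that for $\nu\ge2$ and $n$ large, every example is built from at most one point and one hyperplane. The study of degree two was begun in \cite{DDIM}.

Two theorems on the hypercube serve as models for higher degree. Nisan and Szegedy \cite{NS} described the Boolean functions of degree $d$. Kindler and Safra \cite{KS} described those that are close to degree $d$, extending the theorem of Friedgut, Kalai and Naor \cite{FKN} for $d=1$. Filmus and Ihringer recently found the analogue of the first theorem.

\begin{thm}[{\cite[Theorem 1.6]{FI}}]\label{thm:FI}
For all $q$ and $d$ there are $c$ and $k_0$ with the following property. If $n\ge 2k$ and $k\ge k_0$, then a Boolean function $f$ of degree at most $d$ with $\E f\le 1/2$ is a sum of at most $cn^c$ terms $m_{AB}\,1[A\le L\le B]$. Here $1\le\dim A+\codim B\le d$, the $m_{AB}$ are integers with $|m_{AB}|\le c$, and at most $c$ terms have $A=0$ or $B=V$.
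\end{thm}

Their $k_0$ comes from the density Hales-Jewett theorem and is very large. They ask whether $k_0=2d$ suffices when $n$ is large \cite[Section 1.2]{FI}. This was known for $d=1$ by \cite{Ih}, and $2d$ is the threshold for $k$-subsets of a set \cite{Fil}.

Less is known about the second theorem. Filmus, Li and Minzer \cite{FLM} treated $d=1$ over $\F_2$, and remarked that their proof works over every finite field. They showed that if $\eps_1(f)\le\eps\Var f$, then $f$ or $1-f$ is within $\delta\Var f$ of a sum of indicators of points and hyperplanes, provided that $\eps$ is small and $\nu$ is large in terms of $\delta$. Their $\eps$ is much smaller than any power of $\delta$. They raise three problems: to prove a Kindler-Safra theorem in every degree, to obtain $\delta=O(\eps)$, and to handle small $\nu$. We solve these three problems and answer the question of Filmus and Ihringer.

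\subsection{Boolean polynomials and the main results}

An \textsl{interval} is a set $I=[A,B]=\{L: A\le L\le B\}$ of subspaces, where $A\le B\le V$. It has \textsl{bottom} $A$, \textsl{top} $B$, \textsl{type} $(\dim A,\codim B)$ and \textsl{width} $w(I)=\dim A+\codim B$. We write $\Pr(I)$ for the probability that a random $k$-space lies in $I$.

\begin{mydef}
A \textsl{polynomial} on $V$ is a formal real combination $P=\sum_I c_Ix_I$ indexed by intervals. Polynomials are multiplied by the rule $x_Ix_J=x_{I\cap J}$, where $x_\emptyset=0$. The intervals with $c_I\neq0$ are the \textsl{terms} of $P$, and their largest width is the \textsl{degree} of $P$. The value of $P$ at a subspace $L$ is $P(L)=\sum_{I\ni L}c_I$. We call $P$ \textsl{Boolean} if $P^2=P$. In general, if $P^2-P=\sum_I e_Ix_I$, then the \textsl{defect} of $P$ on $\Omega_k$ is
\[
\df_k(P)=\sum_I|e_I|\Pr(I).
\]
\end{mydef}

From now on $q$ and $d\ge1$ are fixed, and $\kappa=70q^{d^2}$.

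\begin{thm}\label{thm:exact}
There is $n_0=n_0(q,d)$ such that the following holds if $n\ge n_0$ and $\nu\ge 2d$. Every Boolean function of degree at most $d$ on $\Omega_k$ is the restriction of a unique Boolean polynomial $\sum c_Ix_I$ of degree at most $d$. This polynomial has integer coefficients and at most $n^{(2qd^2+1)\kappa}$ terms, and
\[
\sum_{I\ni L}|c_I|\le\kappa\qquad\text{for every subspace $L$ of $V$.}
\]
\end{thm}

Taking $L=0$ and $L=V$ shows that at most $2\kappa$ terms have bottom $0$ or top $V$. For one of $f$ and $1-f$ the coefficient of $[0,V]$ is zero. So, up to complementation, the description in Theorem~\ref{thm:FI} holds from $k=2d$ on, with $c=q^{O(d^2)}$. It fails for every $1\le k<2d$, by Example~\ref{ex:sharp}.

\begin{thm}\label{thm:robust}
There are $n_0$ and $C$, depending only on $q$ and $d$, such that the following holds if $n\ge n_0$ and $\nu\ge2d$. For every Boolean function $f$ on $\Omega_k$ there is a polynomial $P$ of degree at most $d$, with integer coefficients of absolute value at most $C$, such that
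\[
\|f-P\|^2\le C\eps_d(f)\qquad\text{and}\qquad \df_k(P)\le C\eps_d(f).
\]
\end{thm}

The error has the best possible order, since $\|f-P\|^2\ge\eps_d(f)$. Two consequences make the comparison with \cite{FLM} explicit.

\begin{cor}\label{cor:FKN}
Let $\nu\ge2$ and let $n$ be large in terms of $q$. For every Boolean $f$ on $\Omega_k$ there are a set $\mathcal X$ of points and a set $\mathcal H$ of hyperplanes such that $f$ or $1-f$ is at squared distance $O_q(\eps_1(f))$ from $\sum_{p\in\mathcal X}1[p\le L]+\sum_{H\in\mathcal H}1[L\le H]$.
\end{cor}

\begin{cor}\label{cor:var}
Every Boolean $f$ on $\Omega_k$ satisfies $\Var f=O_{q,d}\big(\eps_d(f)^{1/(2d+1)}+q^{-\nu}\big)$.
\end{cor}

Part of our proof resembles the lifting argument of D'haeseleer, Meagher and Pantangi \cite[Section 6]{DMP}, which they base on a method of Filmus and Lindzey. They extend a Cameron-Liebler set of the alternating group to the symmetric group by keeping its linear expression $g$. The extension is again Boolean, because the obstruction $g^2(g-1)^2$ has low degree, and the classification in the larger group then applies. We lift in the same spirit from $k$-spaces to subspaces of all dimensions. The obstruction $P^2-P$ has degree at most $2d$, and this is where the threshold comes from.

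Several other ingredients have been used before. M\"obius inversion on flags, the density Hales-Jewett theorem, the rank argument in Lemma~\ref{lem:boolean}(b) and a final appeal to hypercontractivity all occur in \cite{FI}. Ramsey's theorem for vector spaces was applied to degree one in \cite{Ih}. Random restriction combined with the Poincar\'e inequality comes from \cite{FLM}. The shape of Theorem~\ref{thm:robust} and the second moment argument in its proof follow the work of Dinur, Filmus and Harsha \cite{DFH} on the biased hypercube.

Section~\ref{sec:tools} contains the algebraic tools. In Section~\ref{sec:bounded} we prove the exact theorem for bounded $k$, and in Section~\ref{sec:large} the approximate theorem for large $\nu$. In Section~\ref{sec:lift} we combine the two by lifting. We end with examples and some questions.

\section{Tools from Algebra}\label{sec:tools}

We use the following standard facts, see \cite[Section 9.3]{BCN}, \cite{Kantor} and \cite[Section 2]{FI}. The functions on $\Omega_k$ decompose as $\cV_0\perp\dots\perp\cV_\nu$, where $\cV_i$ is an irreducible $\GL(V)$-module of dimension $\qbin ni-\qbin n{i-1}$. We write $F^{=i}$ for the component of $F$ in $\cV_i$. For $d\le\nu$, the functions of degree at most $d$ form $\cV_0\perp\dots\perp\cV_d$, and the functions $1[D\le L]$ with $\dim D=d$ are a basis of this space. Degree is preserved by duality, so the indicator of $I$ has degree at most $w(I)$. The $k$-spaces in $[A,B]$ form a copy of $\Omega_{k-\dim A}(B/A)$, and restriction to it does not increase degree. Finally, $q^{k(n-k)}\le\qbin nk\le4q^{k(n-k)}$. So an interval of type $(a,b)$ with $a\le k$ and $b\le n-k$ satisfies
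\begin{equation}\label{eq:measure}
\tfrac14\le \Pr(I)\,q^{a(n-k)+bk-ab}\le4 .
\end{equation}

We also evaluate polynomials at intervals, by $P(J)=\sum_{I\supseteq J}c_I$. Thus $P(L)=P([L,L])$ and $(PQ)(J)=P(J)Q(J)$. The intervals containing a given one form a product of two subspace lattices. Hence
\[
c_I=\sum_{J\supseteq I}\mu(I,J)P(J),\qquad \mu(I,J)=(-1)^{s+t}q^{\binom s2+\binom t2},
\]
where the types of $I$ and $J$ differ by $(s,t)$. In particular, $P$ is Boolean exactly when $P(J)\in\{0,1\}$ for all $J$, and then its coefficients are integers. The restriction of $P$ to a subspace $X$ is $P|_X=\sum_{A\le X}c_{[A,B]}x_{[A,B\cap X]}$. It agrees with $P$ on intervals inside $[0,X]$, and its degree is at most that of $P$.

A polynomial is \textsl{outer} if all its terms have bottom $0$. Its value at $[A,Y]$ is then its value at $Y$. We fix a non-trivial additive character $\chi$ of $\F_q$, and write $\langle y\rangle$ for the span of a tuple $y$. The first lemma is what allows us to lift.

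\begin{lemma}\label{lem:lift}
Let $G$ be a non-zero outer polynomial on $W$ with $M$ terms and degree at most $r$. Then $G(\langle y\rangle)\ne0$ for at least a proportion $q^{-Mr^2}$ of the tuples $y\in W^r$. In particular, an outer polynomial $H$ with $\deg(H^2-H)\le r$ is Boolean as soon as it takes values in $\{0,1\}$ on all subspaces of dimension at most $r$.
\end{lemma}
\begin{proof}
We have $1[\langle y\rangle\le B]=q^{-r\codim B}\sum_{\xi\in(B^\perp)^r}\chi(\xi\cdot y)$. Take a term $[0,B]$ of largest width and an $r$-tuple $\xi$ spanning $B^\perp$. No other term contributes to the Fourier coefficient at $\xi$, so $G(\langle y\rangle)$ is not identically zero. It depends only on $y$ modulo the intersection of the tops, which has codimension at most $Mr$.
\end{proof}

\begin{lemma}\label{lem:average}
Fix an interval $I=[X,Z]$. For $J=[A,B]\supseteq I$ put
\[
J^\circ=\{L\in\Omega_k: L\cap X=A,\ L+Z=B\}.
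\]
If $f$ has degree at most $t$, then there is a polynomial $R$ of degree at most $t$, all of whose terms contain $I$, such that $\E[f\mid J^\circ]=R(J)$ whenever $J^\circ\neq\emptyset$.
\end{lemma}
\begin{proof}
We may assume that $f=1[D\le L]$ with $\dim D\le t$. Let $d_0,d_1,d_2$ be the dimensions of the successive quotients in $0\le D\cap X\le D\cap Z\le D$. Put $\alpha=\dim A$, $\beta=\dim B/Z$ and $m=\dim Z/X$.

A random $L\in J^\circ$ can be chosen in three steps. First choose the image $S$ of $L\cap Z$ in $Z/X$, of dimension $k-\alpha-\beta$. Then choose $L\cap Z$, which amounts to a linear map $S\to X/A$. Then choose $L$, which amounts to a linear map $B/Z\to Z/(L\cap Z)$. Therefore
\[
\E[f\mid J^\circ]=1[D\cap X\le A]\;1[D\le B]\;q^{-d_1(\dim X-\alpha)-d_2(\dim Z-k+\beta)}\prod_{i<d_1}\frac{q^{k-\alpha-\beta}-q^i}{q^m-q^i}.
\]
This is a linear combination, with coefficients independent of $J$, of the products
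\[
\big(q^{i\alpha}\,1[D\cap X\le A]\big)\cdot\big(q^{-s\beta}\,1[D\le B]\big),\qquad 0\le i\le d_1,\quad s=d_1+d_2-i .
\]
The first factor equals $\sum_{v\in X^i}1[(D\cap X)+\langle v\rangle\le A]$. As $s\ge d_2$, some $z\in(V/Z)^s$ spans $(D+Z)/Z$, and the second factor equals $|V/Z|^{-s}\sum_{\xi\in(Z^\perp)^s}\chi(\xi\cdot z)1[B\le\ker\xi]$. Multiplying out gives intervals that contain $I$ and have width at most $d_0+i+s\le t$.
\end{proof}

\begin{lemma}\label{lem:boolean}
Let $P=\sum c_Ix_I$ be a Boolean polynomial of degree at most $d$, and let $n\ge2$.
\begin{enumerate}
\item[(a)] For every subspace $L$ we have $\sum_{I\ni L}|c_I|\le\kappa$. In particular, if $P$ is outer, then it has at most $\kappa$ terms.
\item[(b)] $P$ has at most $n^{(2qd^2+1)\kappa}$ terms.
\item[(c)] On $\Omega_k$, the function $P$ is constant outside a set of measure $O_{q,d}(q^{-\nu})$.
\item[(d)] If $\nu\ge d$ and $n$ is large in terms of $q$ and $d$, then no other Boolean polynomial of degree at most $d$ agrees with $P$ on $\Omega_k$.
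\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the Boolean function $(\phi,y)\mapsto P([\ker\phi,L+\langle y\rangle])$ on the group $(L^*)^d\times(V/L)^d$. Its Fourier coefficient at $(v,\xi)\in L^d\times(L^\perp)^d$ depends only on $J=[\langle v\rangle,\ker\xi]$, and equals
\[
\gamma(J)=\sum_{I:\ L\in I\subseteq J}c_I\,q^{-d\,w(I)}\in q^{-d^2}\mathbb Z .
\]
Hence $|\gamma(J)|\le q^{d^2}\gamma(J)^2$, and Parseval's identity gives
\[
\sum_{J\ni L}|\gamma(J)|\prod_{i<a}(q^d-q^i)\prod_{i<b}(q^d-q^i)\le q^{d^2},
\]
where $(a,b)$ is the type of $J$. Only intervals of width at most $d$ contribute. By M\"obius inversion, $c_I=q^{d\,w(I)}\sum_{L\in J\subseteq I}\mu(J,I)\gamma(J)$. The $q$-binomial theorem now gives
\[
\sum_{I\ni L}|c_I|\le\sum_{J\ni L}|\gamma(J)|\prod_{i<a}(q^d+q^i)\prod_{i<b}(q^d+q^i)\le q^{d^2}\prod_{j\ge1}\Big(\frac{1+2^{-j}}{1-2^{-j}}\Big)^2<\kappa .
\]

(b) Join two terms $[A,B]$ and $[A',B']$ if they meet, that is, if $A\le B'$ and $A'\le B$. The members of a clique all contain the sum of their bottoms, so cliques have size at most $\kappa$. Choose $d$-tuples $v$ and $\xi$ spanning $A$ and $B^\perp$ for each term. The matrix over $\F_q$ with entries
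\[
\prod_{i,j\le d}\big(1-\xi_i(v'_j)^{q-1}\big)\big(1-\xi'_i(v_j)^{q-1}\big)
\]
is an entrywise product of $2d^2$ matrices of rank at most $n^{q-1}+1$. So its rank is at most $\rho=n^{2qd^2}$. A coclique gives an identity submatrix, and so has size at most $\rho$. By the Erd\H os-Szekeres bound there are at most $\binom{\rho+\kappa}{\kappa}\le(\rho+1)^\kappa$ terms.

(c) Ignore the term $[0,V]$. At most $2\kappa$ terms have bottom $0$ or top $V$, and each of these has measure $O(q^{-\nu})$. The others have measure $O(q^{-n})$, and by (b) their total measure is $O(q^{-n/2})$.

(d) By duality, assume that $k\le n/2$. Let $R\neq0$ be the difference of two such polynomials, and let $A$ be minimal among the bottoms of its terms. Put $r=k-\dim A$. The terms with bottom $A$ form an outer polynomial $G\ne0$ on $V/A$, with degree at most $r$ and at most $2\kappa$ terms. By Lemma~\ref{lem:lift}, $G(\langle y\rangle)\ne0$ for some $y\in(V/A)^r$.

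Add to the entries of $y$ independent random vectors from the intersection of the tops of $G$. This does not change $G(\langle y\rangle)$. A non-trivial combination of the new entries equals a given vector with probability $O(q^{-n})$. So, by (b), with probability $1-n^{O(1)}q^{k-n}>0$ they span a $k$-space $L$ together with $A$, and $L$ contains no bottom other than $A$. Then $R(L)\ne0$.
\end{proof}

\section{Boolean functions on subspaces of bounded dimension}\label{sec:bounded}

We need two results from Ramsey theory.

\begin{thm}[Graham, Leeb and Rothschild \cite{GLR}]\label{thm:GLR}
Fix $q,t,m$ and $c$. If $\dim U$ is large enough, then every $c$-colouring of $\Omega_t(U)$ is constant on $\Omega_t(M)$ for some $m$-subspace $M$.
\end{thm}

\begin{thm}[Furstenberg and Katznelson \cite{FK}]\label{thm:DHJ}
Fix $q,j,m$ and $\delta>0$. If $\dim W$ is large enough, then every subset of $W^j$ of density at least $\delta$ contains a set $x+U^j$, where $U$ is an $m$-subspace of $W$.
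\end{thm}

The second statement is the multidimensional density Hales-Jewett theorem for the alphabet $\F_q^j$. The subspace $U$ is spanned by the characteristic vectors of the wildcard sets.

\begin{lemma}\label{lem:ramsey}
Let $\dim X=j\ge r$, and let $\dim U$ be large in terms of $q$ and $j$. For every $F:\Omega_r(X\oplus U)\to\{0,1\}$ there is a subspace $Z$, with $Z+U=X\oplus U$ and $\dim(Z\cap U)=r$, such that for $L\in\Omega_r(Z)$ the value $F(L)$ depends only on the projection of $L$ to $X$.
\end{lemma}
\begin{proof}
Fix a basis $x_1,\dots,x_j$ of $X$ and coordinates on $U$. Let $0\le s\le r$. If $E\in\Omega_{j+s}(U)$ has reduced echelon basis $e_1,\dots,e_{j+s}$, put
\[
\widehat E=\langle x_1+e_1,\dots,x_j+e_j,e_{j+1},\dots,e_{j+s}\rangle .
\]
Colour $E$ by the function $Y\mapsto F(\widehat E\cap(Y+U))$ on $\Omega_{r-s}(X)$. Applying Theorem~\ref{thm:GLR} once for each $s$, we find a $(j+r)$-space $M$ in which the colour of a subspace depends only on its dimension. Let $b_1,\dots,b_{j+r}$ be its reduced echelon basis. Put $Z=\widehat M$, so that $Z\cap U=\langle b_{j+1},\dots,b_{j+r}\rangle$.

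Let $L\in\Omega_r(Z)$ have projection $Y$, and put $R=L\cap U$. There are $v_i\in Z\cap U$ such that $L$ lies in $L^+=\langle x_i+b_i+v_i:i\le j\rangle+R$, and then $L=L^+\cap(Y+U)$. Let $E=\langle b_i+v_i:i\le j\rangle+R\le M$. The leading position of a non-zero vector of $Z\cap U$ comes after those of $b_1,\dots,b_j$. So the reduced echelon basis of $E$ consists of vectors congruent to the $b_i+v_i$ modulo $R$, followed by a basis of $R$. Thus $\widehat E=L^+$, and $F(L)$ is the value at $Y$ of the colour of $E$.
\end{proof}

In the rest of this section we consider sequences of instances in which the dimension of the ambient space tends to infinity and all other numerical parameters are fixed. \textsl{Almost all} means all but a proportion $o(1)$. A statement that involves a subspace $A$ is asserted for every sequence of choices of $A$, or equivalently, uniformly in $A$.

\begin{lemma}\label{lem:dense}
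Let $0\le e\le d$ and $r\ge d+e$. Let $G$ be an outer polynomial on $W$ with a bounded number of terms, such that $\deg G\le d$ and $\deg(G^2-G)\le r$. Let $h$ have degree at most $e$ on $\Omega_r(W)$, and suppose that $G(L)+h(L)\in\{0,1\}$ for almost all $L$. Then there is an outer polynomial $H$ of degree at most $e$ such that $G+H$ is Boolean and $h(L)=H(L)$ for almost all $L\in\Omega_r(W)$.
\end{lemma}
\begin{proof}
Put $F=G+h$, and let $K_0$ be the intersection of the tops of $G$. It has bounded codimension. Call $X\le W$ \textsl{regular} if there is an outer polynomial $H_X$ on $X$, of degree at most $e$, such that $G|_X+H_X$ is Boolean and $H_X=h$ on $\Omega_r(X)$.

\paragraph{Step 1: For fixed $j\ge r$, almost all $j$-subspaces are regular.}
Fix $\eta>0$ and a large integer $n'$. For almost all $n'$-subspaces $W'$, the function $F$ is Boolean on all of $\Omega_r(W')$. Consider such a $W'$. Classify the independent $j$-tuples in $W'$ by their image in $(W/K_0)^j$ and by the function which $F$ induces through them on $\Omega_r(\F_q^j)$. The number of classes is at most a constant $T$ that does not depend on $n'$. Whether a tuple spans a regular subspace depends only on its class. The classes of density below $\eta/T$ have total density at most $\eta$. As $\eta$ is arbitrary, it suffices to find a tuple spanning a regular subspace in each of the other classes.

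By Theorem~\ref{thm:DHJ}, such a class contains a set $x+U^j$ with $\dim U$ large. All these tuples are independent, so $X=\langle x\rangle$ meets $U$ trivially. They are congruent modulo $K_0$, so $U\le K_0$. Let $\pi:X\oplus U\to X$ be the projection; then $G(L)=G(\pi L)$. Take $Z$ from Lemma~\ref{lem:ramsey}. On $\Omega_r(Z)$, the value $h(L)$ depends only on $\pi L$. Lemma~\ref{lem:average}, applied in the space $Z$ to the interval $[0,Z\cap U]$, gives an outer polynomial $H_X$ on $X\cong Z/(Z\cap U)$, of degree at most $e$, with
\[
h(L)=H_X(\pi L)\qquad\text{for all }L\in\Omega_r(Z).
\]
Since $\dim(Z\cap U)=r$, every subspace of $X$ of dimension at most $r$ has the form $\pi L$. So $G+H_X$ takes values in $\{0,1\}$ on these subspaces. Moreover,
\[
(G+H_X)^2-(G+H_X)=(G^2-G)+2GH_X+H_X^2-H_X
\]
has degree at most $r$ on $X$. By Lemma~\ref{lem:lift}, $G|_X+H_X$ is Boolean.

Finally, let $Y=\pi L$ have dimension $r$. Then $L$ has the same coordinates with respect to some tuple in $x+U^j$ as $Y$ has with respect to $x$. Hence $F(Y)=F(L)$, and $h(Y)=h(L)=H_X(Y)$. So $X$ is regular.

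\paragraph{Step 2: $F$ almost factors through a quotient of bounded dimension.}
For $y\in W^r$, put $F(y)=F(\langle y\rangle)$ if $y$ is independent and this value lies in $\{0,1\}$, and put $F(y)=0$ otherwise. This function is $\GL_r(q)$-invariant. For regular $X$, let $K_X$ be the intersection of the tops of $G|_X+H_X$. By Lemma~\ref{lem:boolean}(a), its codimension in $X$ is at most $m=\kappa d$. On independent tuples from $X$, the value $F(y)$ depends only on $y$ modulo $K_X$. Define
\[
\delta(u)=\Pr_y\big(F(y_1+u,y_2,\dots,y_r)\ne F(y)\big)\qquad(u\in W).
\]
Then $\delta$ is subadditive and invariant under non-zero scalars.

Fix $t>m$, and choose $u\in W$ and $y^1,\dots,y^t\in W^r$ at random. With probability $1-o(1)$, these $1+rt$ vectors form a basis of a regular subspace $X$. Given $X$, we have $u\in K_X$ with probability at least $q^{-m}/2$. Hence $\E(1-\delta(u))^t\ge q^{-m}/2-o(1)$. As $t$ is arbitrary, there is $\eta=o(1)$ such that $S=\{u:\delta(u)\le\eta\}$ has density at least $q^{-m}/4$.

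Every vector in the span of $S$ is a sum of at most $12q^m$ elements of $S$. Indeed, along a shortest path $z_0,z_1,\dots$ in the Cayley graph of $S$, the sets $z_{3i}+S$ are disjoint. So $\delta=o(1)$ uniformly on the subspace $K=\langle S\rangle\cap K_0$, which has bounded codimension. By symmetry in the $r$ entries, $\Pr_y(F(y+u)\ne F(y))=o(1)$ for all $u\in K^r$. Let $F_0$ be obtained from $F$ by taking a majority value on each coset of $K^r$. Then $F=F_0$ on almost all tuples.

\paragraph{Step 3: Construction of $H$.}
Fix a large $j$. A random $j$-space $X$ satisfies $X+K=W$ with probability at least $1/2$. So there is such an $X$ which is regular and on whose independent $r$-tuples $F=F_0$. As $j$ is large, $K'=K\cap K_X$ has dimension at least $r$, so every coset of $(K')^r$ in $X^r$ contains an independent tuple. Both $F_0(y)$ and $(G+H_X)(\langle y\rangle)$ are constant on these cosets, and hence they agree on all of $X^r$.

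Choose a linear map $\theta:W\to X$ with $\theta v-v\in K$ for all $v$, and put $H(Y)=H_X(\theta Y)$. This is an outer polynomial of degree at most $e$. Since $G(\theta Y)=G(Y)$, the polynomial $G+H$ is Boolean. Also $(G+H)(\langle y\rangle)=F_0(\theta y)=F_0(y)$, so $H=h$ on almost all $r$-spaces.
\end{proof}

We will apply this lemma in the quotient by each subspace of dimension at most $d$, in order of increasing dimension. The next notion keeps track of the errors.

\begin{mydef}
A family of $t$-subspaces of $V$, where $t\ge a-1$, is \textsl{$a$-thin} if, for every $A$ with $\dim A<a$, it contains only a proportion $o(1)$ of the $t$-spaces through $A$.
\end{mydef}

\begin{lemma}\label{lem:thin}
Let $\cF$ be $a$-thin, and let $j\ge\dim A$ be fixed. Then almost all $j$-spaces through $A$ contain no $D\in\cF$ with $\dim(D\cap A)<a$.
\end{lemma}
\begin{proof}
Fix $A'\le A$ with $\dim A'<a$. Almost all $t$-spaces through $A'$ meet $A$ exactly in $A'$, so $\cF$ contains a proportion $o(1)$ of those that do. Each of them is equally likely to lie in a random $j$-space through $A$, and a $j$-space contains boundedly many. Now sum over $A'$.
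\end{proof}

\begin{prop}\label{prop:bounded}
Fix $k\ge2d$. If $n$ is large, then every Boolean function $f$ of degree at most $d$ on $\Omega_k$ is the restriction of a Boolean polynomial of degree at most $d$.
\end{prop}
\begin{proof}
Consider any sequence of such functions with $n\to\infty$. For $a=0,\dots,d+1$ we construct polynomials $P_a$ of degree at most $d$ such that:
\begin{enumerate}
\item[(i)] all bottoms of $P_a$ have dimension less than $a$, and $P_a([A,Y])\in\{0,1\}$ if $\dim A<a$;
\item[(ii)] for each $t$, the bottoms of dimension $t$ form a $t$-thin family;
\item[(iii)] the family $\{L\in\Omega_k:f(L)\ne P_a(L)\}$ is $a$-thin.
\end{enumerate}
We start with $P_0=0$. These conditions have two consequences. First, by (ii) and Lemma~\ref{lem:thin}, if $\dim A\le k$, then almost all $k$-spaces through $A$ contain no bottom that does not lie in $A$. So
\begin{equation}\label{eq:generic}
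P_a(L)=P_a([A,L])\qquad\text{for almost all $k$-spaces } L\ge A .
\end{equation}
Second, write $h=f-P_a=\sum_{\dim D=d}\omega(D)1[D\le L]$ on $\Omega_k$. If $\dim A<a$, then by (iii) and Lemma~\ref{lem:thin}, $h$ vanishes on $\Omega_k(X)$ for almost all $(k+d)$-spaces $X\ge A$. For such $X$, linear independence forces $\omega=0$ on $\Omega_d(X)$. So the support of $\omega$ is $a$-thin.

\paragraph{The inductive step.}
Let $a\le d$ and $\dim A=a$. Put $r=k-a$ and $e=d-a$, so that $r\ge d+e$. We identify subspaces of $V/A$ with subspaces containing $A$, and define
\[
G_A(Y)=P_a([A,Y]),\qquad h_A(L)=\sum_{A\le D\le L}\omega(D).
\]
Then $G_A$ is an outer polynomial on $V/A$ of degree at most $d$, and $h_A$ has degree at most $e$ on $\Omega_r(V/A)$. By Lemma~\ref{lem:thin} and \eqref{eq:generic}, for almost all $L\ge A$ we have $h(L)=h_A(L)$ and $f(L)=G_A(L)+h_A(L)$.

No term of $P_a$ has bottom $A$. By M\"obius inversion in the lattice of subspaces of $A$, the polynomial $G_A$ is therefore a linear combination of the outer polynomials $Y\mapsto P_a([A',Y])$ with $A'<A$. These are Boolean by (i), so $G_A$ has boundedly many terms by Lemma~\ref{lem:boolean}(a). Also by (i), the polynomial $P_a^2-P_a$ has no term whose bottom has dimension less than $a$. So only its terms $[A,B]$ contribute to $G_A^2-G_A$, and
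\begin{equation}\label{eq:degree}
\deg(G_A^2-G_A)\le2d-a\le k-a .
\end{equation}

Lemma~\ref{lem:dense} now gives an outer polynomial $H_A$ on $V/A$. To have uniformity in $A$, we take the one that disagrees with $h_A$ least often. Regard its terms as intervals $[A,B]$ of $V$; they have width at most $a+e=d$. Put $P_{a+1}=P_a+\sum_{\dim A=a}H_A$. Values at intervals with a bottom of dimension less than $a$ are unchanged, and $P_{a+1}([A,Y])=G_A(Y)+H_A(Y)$ if $\dim A=a$. This proves (i).

The polynomial $H_A=(G_A+H_A)-G_A$ has boundedly many terms. If it is non-zero, then Lemma~\ref{lem:lift} shows that $H_A$, and hence $h$, is non-zero on a proportion of the $k$-spaces through $A$ that is bounded away from zero. Since the support of $h$ is $a$-thin, so is the family of these $A$. This proves (ii), and so \eqref{eq:generic} holds for $P_{a+1}$. For almost all $L\ge A$, it follows that $P_{a+1}(L)=P_a([A,L])=f(L)$ if $\dim A<a$, and that $P_{a+1}(L)=G_A(L)+H_A(L)=f(L)$ if $\dim A=a$. This proves (iii).

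\paragraph{Conclusion.}
Let $P=P_{d+1}$. The support of the corresponding $\omega$ is a $(d+1)$-thin family of $d$-spaces, so it is empty for large $n$. Hence $f=P$ on $\Omega_k$.

It remains to show that $Q=P^2-P$ is zero. By (i), it has no bottom of dimension at most $d$. Let $d<a\le2d$, and assume that $Q$ has no bottom of dimension less than $a$. Let $\dim A=a$ and $G_A(Y)=P([A,Y])$. Exactly as above, $G_A$ has boundedly many terms and satisfies \eqref{eq:degree}. By \eqref{eq:generic}, $G_A^2-G_A$ vanishes on almost all $k$-spaces through $A$, so it is zero by Lemma~\ref{lem:lift}. Thus $A$ is not a bottom of $Q$. By induction, $Q=0$.
\end{proof}

\section{Boolean functions on subspaces of large dimension}\label{sec:large}

In this section $\nu$ is assumed to be large in terms of $q$, $d$ and all other parameters that we fix. The letters $C$ and $c$ denote positive constants, which may depend on these parameters but not on $n$, $k$ or the functions. For $F:\Omega_k\to[0,1]$ and intervals of bounded width, put
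\[
c_F(I)=\sum_{J\supseteq I}\mu(I,J)\,\E[F\mid J],\qquad\text{so that}\qquad \E[F\mid J]=\sum_{I\supseteq J}c_F(I).
\]

\begin{lemma}\label{lem:bessel}
Fix $t\ge0$ and $\sigma>0$. The sum of $\Pr(I)$ over all intervals of width $t$ with $|c_F(I)|\ge\sigma$ is at most $C\|F^{=t}\|^2$.
\end{lemma}
\begin{proof}
With the notation of Lemma~\ref{lem:average}, let
\[
\varphi_I=\sum_{J\supseteq I}\mu(I,J)\frac{1_{J^\circ}}{\Pr(J^\circ)} .
\]
The set $J^\circ$ is obtained from $J$ by removing the intervals $J'$ with $I\subseteq J'\subsetneq J$. By \eqref{eq:measure}, $\Pr(J^\circ\mid J)=1-O(q^{-\nu})$. Hence $\|\varphi_I\|^2\le C/\Pr(I)$ and $|\langle F,\varphi_I\rangle-c_F(I)|\le\sigma/2$. By inclusion and exclusion, $\varphi_I$ is a combination of indicators of intervals containing $I$, so its degree is at most $t$. If $g$ has degree less than $t$, then by Lemma~\ref{lem:average}, $\langle g,\varphi_I\rangle$ is the coefficient of $I$ in a polynomial of degree less than $t$, which is zero. So $\varphi_I\in\cV_t$.

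The quadratic form $\sum_{w(I)=t}\Pr(I)\langle F,\varphi_I\rangle^2$ is $\GL(V)$-invariant, and $\cV_t$ is irreducible. So the form equals $\lambda\|F^{=t}\|^2$, and taking traces gives $\lambda\dim\cV_t=\sum_I\Pr(I)\|\varphi_I\|^2$. There are $O(q^{tn})$ intervals of width $t$, and $\dim\cV_t\ge cq^{tn}$. Thus $\lambda\le C$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sparse}
Fix $s\ge0$ and $\sigma>0$, and let $w(J)\le s$. Let $S(J,\sigma)$ be the sum of $\Pr(I\mid J)$ over all $I\not\supseteq J$ with $w(I)\le d$ and $|c_F(I)|\ge\sigma$. Then
\[
S(J,\sigma)\le C\max_{J'\supseteq J}\Var(F\mid J').
\]
\end{lemma}
\begin{proof}
We use induction on $w(J)$, for all $\sigma$ at once. Let $S'(J,\sigma)$ be the contribution of the intervals $I\not\subseteq J$. For such an $I$ meeting $J$, let $J_0\supsetneq J$ be the smallest interval containing both. The types of $I\cap J$ and $J_0$ have the same sum as those of $I$ and $J$. So \eqref{eq:measure} gives $\Pr(I\mid J)\le C\Pr(I\mid J_0)$. Hence $S'(J,\sigma)\le C\sum_{J_0\supsetneq J}S(J_0,\sigma)$, and the induction hypothesis applies.

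Now let $I\subsetneq J$. Regard $J$ as a Grassmannian in its own right. There, the coefficient of $I$ for the restriction of $F$ is $\sum_{I'\cap J=I}c_F(I')$. This sum has at most $T=T(q,d)$ summands, as each $I'$ contains $I$. By Lemma~\ref{lem:bessel} applied in $J$, the $I$ for which it has absolute value at least $\sigma/2$ contribute at most $C\Var(F\mid J)$. For each remaining $I$ there is an $I'\ne I$ with $I'\cap J=I$ and $|c_F(I')|\ge\sigma/2T$. This $I'$ is incomparable with $J$, it determines $I$, and $\Pr(I'\mid J)=\Pr(I\mid J)$. So the remaining $I$ contribute at most $S'(J,\sigma/2T)$.
\end{proof}

We next quote the small-set expansion theorem of Ellis, Kindler and Lifshitz, which extends work of Khot, Minzer and Safra \cite{KMS}. An \textsl{$s$-restriction} in the space of linear maps $U\to W$ is a coset of $\{T:U_1\le\ker T,\ \operatorname{im}T\le W_1\}$, where $\dim U_1+\codim W_1\le s$.

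\begin{thm}[\cite{EKL}]\label{thm:EKL}
There are absolute constants $C_1,C_2$ with the following property for every $r\ge1$. Let $S$ be a non-empty set of linear maps $U\to W$ with density at most $q^{-C_2r^2}$ in every $C_1r$-restriction. If $T\in S$ and a map $T'$ of rank one are chosen at random, then $\Pr(T+T'\in S)<q^{-r}$.
\end{thm}

\begin{cor}\label{cor:expand}
For all $\eta>0$ and $t\ge1$ there are $s$ and $\sigma>0$ with the following property. Let $\cE\subseteq\Omega_k$ satisfy $\Pr(\cE\mid J)\le\sigma$ whenever $w(J)\le s$. Then for $1\le i\le t$, a random pair at distance $i$ in the Grassmann graph lies in $\cE\times\cE$ with probability at most $\eta\Pr(\cE)$.
\end{cor}
\begin{proof}
Let $V=U\oplus W$ with $\dim U=k$. The complements of $W$ are the graphs of the linear maps $U\to W$, and adjacency corresponds to a difference of rank one. An $s$-restriction consists of the complements of $W$ in an interval of width at most $s$, and these make up at least a quarter of its $k$-spaces. We apply Theorem~\ref{thm:EKL} and average over $W$. For suitable $s$ and $\sigma$ this gives $\langle1_\cE,M1_\cE\rangle\le\frac\eta4\Pr(\cE)$, where $M$ is the normalised adjacency matrix.

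The eigenvalues $\lambda$ of $M$ lie in $[-q^{-\nu},1]$, so $\lambda^i\le\lambda+2q^{-\nu}$ and $\langle1_\cE,M^i1_\cE\rangle\le\frac\eta2\Pr(\cE)$. A random walk of length $i$ ends at distance $i$ with probability $1-O(q^{-\nu})\ge1/2$. Given this event, its ends are a uniformly random pair at distance $i$.
\end{proof}

A \textsl{$(u,v)$-box} is an interval $[A,B]$ with $\dim A=k-u$ and $\dim B=k+v$. Given a Boolean $f$, we call a box \textsl{faulty} if the restriction of $f$ to it does not have degree at most $d$. For fixed $u$ and $v$ there are finitely many Boolean functions on a box, and the mean of $\eps_d$ of the restrictions is at most $\eps_d(f)$. So, for any $k\ge u$ and $n\ge k+v$,
\begin{equation}\label{eq:faulty}
\Pr(\text{a random $(u,v)$-box is faulty})\le C\eps_d(f).
\end{equation}
Let $\partial f$ be the probability that $f$ differs at the two ends of a random edge. It is the mean of the same quantity over all $(u,v)$-boxes, if $u,v\ge1$. The second eigenvalue of $M$ is at most $1/q$ in every Grassmann graph, so
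\begin{equation}\label{eq:poincare}
\Var f\le\partial f\le4\Var f .
\end{equation}
Finally, if $P$ has integer coefficients, then $(f-P)^2\le1[f\ne P]+2(P^2-P)$ at every $L$. Hence
\begin{equation}\label{eq:L2}
\|f-P\|^2\le\Pr(f\ne P)+2\df_k(P).
\end{equation}

\begin{prop}\label{prop:large}
There is $k_1=k_1(q,d)\ge2d$ such that the conclusion of Theorem~\ref{thm:robust} holds whenever $\nu\ge k_1$.
\end{prop}
\begin{proof}
Put $\eps=\eps_d(f)$. For $w(I)\le d$, let $c_I$ be an integer nearest to $c_f(I)$, and let $P=\sum c_Ix_I$. The coefficients of $P$ are bounded, and its terms satisfy $|c_f(I)|\ge1/2$.

Let $N$ be the number of $k$-spaces in a $(d+1,d+1)$-box. Take $s\ge3d$ and $\sigma$ from Corollary~\ref{cor:expand}, with $t=d+1$ and $\eta=1/(2N)$. Then fix a sufficiently small $\tau>0$. An interval $J$ of width at most $s$ is \textsl{bad} if $\Var(f\mid J)\ge\tau$, or if $w(J)>d$ and $|c_f(J)|\ge1/2$. It is \textsl{good} if it lies in no bad interval. Let $\cB$ be the set of $k$-spaces that belong to some bad interval.

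\paragraph{Step 1: $\Pr(\cB)\le C\eps$.}
For bad intervals of the second kind this is Lemma~\ref{lem:bessel}. For the first kind, use Proposition~\ref{prop:bounded} and Lemma~\ref{lem:boolean}(c) to choose $u$, and then $v$, such that $\partial g\le\tau/2$ for every Boolean $g$ of degree at most $d$ on a $(u,v)$-box. If $\Var(f\mid J)\ge\tau$, then by \eqref{eq:poincare} at least a proportion $\tau/2$ of the $(u,v)$-boxes in $J$ are faulty.

Let $\Phi(L)$ be the proportion of faulty boxes among the $(u,v)$-boxes containing $L$. By \eqref{eq:faulty}, $\|\Phi\|^2\le\E\Phi\le C\eps$. For $L\in J$, the proportion of the boxes containing $L$ that lie in $J$ is independent of $L$ and at least $q^{-(u+v)s}/16$. Therefore $\E[\Phi\mid J]\ge c$, and $J$ lies in an interval $I$ with $|c_\Phi(I)|\ge c'$, for a constant $c'>0$. By Lemma~\ref{lem:bessel}, these $I$ have total measure at most $C\|\Phi\|^2\le C\eps$.

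\paragraph{Step 2: If $J$ is good, then $P(J)\in\{0,1\}$ and $\Pr(f\ne P\mid J)\le\sigma$.}
For each $I\supseteq J$, the mean $\E[f\mid I]$ is within $2\tau$ of some $g(I)\in\{0,1\}$. As $\tau$ is small, $c_f(I)$ is within $1/4$ of the integer $\sum_{I'\supseteq I}\mu(I,I')g(I')$. If $w(I)\le d$, this integer is $c_I$. If $w(I)>d$, it is zero, because $I$ is not bad. Hence $P(J)=g(J)$. For $L\in J$ we have $P(L)=P(J)$, unless $L$ lies in a term that does not contain $J$. By Lemma~\ref{lem:sparse},
\[
\Pr(f\neq P\mid J)\le2\tau+S(J,1/2)\le C'\tau ,
\]
where $C'$ does not depend on $\tau$. This is at most $\sigma$ for small $\tau$.

\paragraph{Step 3: $\Pr(f\ne P)\le C\eps$.}
Let $\cE=\{L\notin\cB:f(L)\ne P(L)\}$. An interval of width at most $s$ is either good or disjoint from $\cE$, so Corollary~\ref{cor:expand} applies to $\cE$. Choose a random $(d+1,d+1)$-box and a random $k$-space $L$ in it. Suppose that $L\in\cE$, and that the box is not faulty and avoids $\cB$. Then $f-P$ has degree at most $d$ on the box. It is not supported on $L$ alone, for otherwise, by symmetry, every function on the box would have degree at most $d$. So the box contains a second member of $\cE$, at distance at most $d+1$ from $L$. It follows that
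\[
\Pr(\cE)\le C\eps+N\Pr(\cB)+N\eta\Pr(\cE).
\]
Since $N\eta=1/2$, Step 1 gives $\Pr(\cE\cup\cB)\le C\eps$.

\paragraph{Step 4: $\df_k(P)\le C\eps$.}
Let $Q=P^2-P$. Its coefficients are bounded, and its terms have width at most $2d$. Every interval containing a good interval is good. So by Step 2 and M\"obius inversion, no term of $Q$ is good.

Let $n_P(L)$ and $n_Q(L)$ count the terms of $P$ and of $Q$ that contain $L$. Then $n_Q$ is supported on $\cB$, and $n_Q\le n_P^2$. By Lemma~\ref{lem:sparse}, $\E[n_P\mid J]\le C$ if $w(J)\le3d$. So for $w(J)\le2d$,
\[
\E[n_Q\mid J]\le\E[n_P^2\mid J]=\sum_{I}\Pr(I\mid J)\,\E[n_P\mid I\cap J]\le C,
\]
where $I$ runs over the terms of $P$ that meet $J$. Multiplying by $\Pr(J)$ and summing over the terms $J$ of $Q$ gives $\E n_Q^2\le C\,\E n_Q$. By the Cauchy-Schwarz inequality, $(\E n_Q)^2\le\Pr(\cB)\,\E n_Q^2$. Hence $\df_k(P)\le C\,\E n_Q\le C\Pr(\cB)\le C\eps$. The proposition now follows from \eqref{eq:L2}.
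\end{proof}

\section{Lifting Boolean functions}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\nu\ge k_1$, apply Proposition~\ref{prop:large} with $\eps_d(f)=0$. Every interval of width at most $2d$ has positive measure, so a polynomial of degree at most $d$ with defect zero is Boolean. If $\nu<k_1$, then by duality $2d\le k<k_1$, and we apply Proposition~\ref{prop:bounded} to these finitely many $k$. Uniqueness and the bounds come from Lemma~\ref{lem:boolean}.
\end{proof}

For the approximate theorem with small $k$, we lift $f$ locally to larger subspaces, apply Proposition~\ref{prop:large} there, and restrict back.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
By Proposition~\ref{prop:large} and duality, we may assume that $2d\le k<k_1$. Put $\eps=\eps_d(f)$. Fix $m\ge k_1+2d$ such that Theorem~\ref{thm:exact} holds in all dimensions from $m$ on. Call a subspace $X$ of dimension at least $m$ \textsl{sound} if $f$ has degree at most $d$ on $\Omega_k(X)$, and let $P_X$ be the corresponding Boolean polynomial. By \eqref{eq:faulty}, a random subspace of any fixed dimension $j\ge m$ is sound with probability $1-O(\eps)$. If $X$ is sound and $Y\le X$ has dimension at least $m$, then $Y$ is sound, and $P_Y=P_X|_Y$ by uniqueness.

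Define a Boolean function on $\Omega_m(V)$ by $\tilde f(Y)=P_Y(Y)$ if $Y$ is sound, and $\tilde f(Y)=0$ otherwise. Then
\begin{equation}\label{eq:local}
\tilde f=P_X\text{ on }\Omega_m(X)\qquad\text{for every sound }X.
\end{equation}

We claim that $\eps_d(\tilde f)=O(\eps)$. For sound $X$ of dimension at least $m+d$, by \eqref{eq:local} there is a unique $\omega_X$ on $\Omega_d(X)$ with $\tilde f(Y)=\sum_{D\le Y}\omega_X(D)$ for $Y\in\Omega_m(X)$. These functions are compatible with restriction. Put $\omega_X=0$ if $X$ is not sound. For $\dim X=m+d$ the values of $\omega_X$ are bounded. Let $\omega(D)$ be the mean of $\omega_X(D)$ over the $(m+d)$-spaces $X\ge D$.

Choose a random $D$, two independent $(m+d)$-spaces $X,X'\ge D$, and a random $2(m+d)$-space containing both. The last space is uniformly distributed, and if it is sound, then $\omega_X(D)=\omega_{X'}(D)$. So $\E(\omega_X(D)-\omega(D))^2=O(\eps)$. For a random $Y\in\Omega_m(X)$ we have
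\[
\Big|\tilde f(Y)-\sum_{D\le Y}\omega(D)\Big|\le1[X\text{ is not sound}]+\sum_{D\le Y}|\omega_X(D)-\omega(D)|.
\]
The sum has boundedly many summands, and the claim follows.

Proposition~\ref{prop:large} gives a polynomial $P$ of degree at most $d$, with bounded integer coefficients, such that $\Pr(\tilde f\ne P)=O(\eps)$ on $\Omega_m$ and $\df_m(P)=O(\eps)$. Fix $j$ so large that Lemma~\ref{lem:boolean}(d) applies to $\Omega_m(\F_q^j)$. Let $[A,B]$ have width at most $2d$. By \eqref{eq:measure}, its measure in $\Omega_k$, its measure in $\Omega_m$, and the probability that a random $j$-space contains $A$ are all within constant factors of $q^{-n\dim A}$. So $\df_k(P)=O(\eps)$.

It also follows that, with probability $1-O(\eps)$, a random $j$-space $X$ is sound, contains no bottom of $P^2-P$, and satisfies $\tilde f=P$ on $\Omega_m(X)$. For such $X$, the polynomial $P|_X$ is Boolean, and by \eqref{eq:local} it agrees with $P_X$ on $\Omega_m(X)$. Thus $P|_X=P_X$, and $f=P$ on $\Omega_k(X)$. Hence $\Pr(f\ne P)=O(\eps)$, and \eqref{eq:L2} completes the proof.
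\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FKN}]
We may assume that $\eps=\eps_1(f)$ is small. Take $P$ from Theorem~\ref{thm:robust}. Then $[0,V]$ is not a term of $P^2-P$. After replacing $f$ and $P$ by $1-f$ and $1-P$ if necessary, it is not a term of $P$ either. An interval $I$ of width one then has coefficient $c_I^2-c_I$ in $P^2-P$, so $\sum_{c_I\ne1}c_I^2\Pr(I)=O(\eps)$. By \eqref{eq:measure}, $\Pr(I\cap J)=O(\Pr(I)\Pr(J))$ for distinct intervals of width one. So the terms with $c_I\ne1$ add up to a function of squared norm $O(\eps)$, and we may delete them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Put $\eps=\eps_d(f)$, and let $m$ be the largest integer with $m\le\nu$ and $\eps q^{(2d+1)m}\le1$. It suffices to show that $\Var f=O(q^{-m})$, so we may assume that $m$ is large. In an $(m,m)$-box, every interval of width at most $2d$ has measure at least $q^{-2dm}/4$. Let $g$ be the restriction of $f$ to such a box. If $\eps_d(g)\le cq^{-2dm}$ for a suitable $c>0$, then the polynomial given by Theorem~\ref{thm:robust} is Boolean, and $\partial g=O(q^{-m})$ by Lemma~\ref{lem:boolean}(c). By Markov's inequality, the other boxes have proportion $O(\eps q^{2dm})=O(q^{-m})$. Now use \eqref{eq:poincare}.
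\end{proof}

\section{Examples}

The first example is the analogue for subspaces of one in \cite{Fil}. It shows that $2d$ cannot be lowered in Theorem~\ref{thm:exact}.

\begin{example}\label{ex:sharp}
Fix $k$ with $d\le k<2d$. A greedy choice gives $q^{n-O(1)}$ subspaces of dimension $d$ that pairwise meet trivially. A $k$-space contains at most one of them. So for each subfamily $\cF$, the function $\sum_{D\in\cF}1[D\le L]$ is Boolean of degree at most $d$, and these $2^{q^{n-O(1)}}$ functions are distinct. If $1\le k<d$, then every function has degree at most $d$, and the same count holds. But for fixed $c$, only $2^{n^{O(1)}}$ polynomials have at most $cn^c$ terms and integer coefficients bounded by $c$.
\end{example}

The second example shows that the exponent in $\kappa=70q^{d^2}$ has the right order.

\begin{example}
Let $\dim X=d$. The indicator of $L\cap X=0$ is given by the Boolean polynomial $\sum_{A\le X}(-1)^{\dim A}q^{\binom{\dim A}2}x_{[A,V]}$. All its terms contain $V$, and the absolute values of its coefficients add up to $\prod_{i<d}(1+q^i)>q^{d(d-1)/2}$.
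\end{example}

\section{Future Research}

Our $n_0$ and $C$ depend on Theorems~\ref{thm:GLR} and~\ref{thm:DHJ}, so they are very large. Some condition on $n$ is needed, because of the examples in \cite{BD}.

\begin{question}
How small can $n_0(q,d)$ be in Theorem~\ref{thm:exact}?
\end{question}

The error in Theorem~\ref{thm:robust} has the right order, but we have not tried to optimise Corollary~\ref{cor:var}.

\begin{question}
What is the best exponent of $\eps_d(f)$ in Corollary~\ref{cor:var}?
\end{question}

For fixed $k$, the totally isotropic $k$-spaces of a polar space have positive density in $\Omega_k$. So the methods of Section~\ref{sec:bounded} may be useful there as well.

\begin{question}
Is there an analogue of Theorem~\ref{thm:exact} for polar spaces of large rank, and is its threshold again $2d$?
\end{question}

\end{document}
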